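\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[A minimal non-$\sigma$-scattered order of words]{A minimal non-$\sigma$-scattered order\\ of transfinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamei Ramandi proved by iterated forcing that $\GCH$ is consistent with the existence of a minimal non-$\sigma$-scattered linear order containing no real or Aronszajn type. We give a short proof without forcing. From $\diamondsuit^*$ we construct a lexicographically ordered monoid of countable words which is not $\sigma$-scattered, and each of whose suborders either is a countable union of well orders or contains a copy of the whole order. The example has size $\aleph_1$, and it also gives a positive answer to a question of Galvin in the constructible universe.
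\end{abstract}

\maketitle

\section{Introduction}

A linear order is \emph{scattered} if it contains no copy of $\mathbb Q$. It is \emph{$\sigma$-scattered} if it is a countable union of scattered suborders, and \emph{$\sigma$-well-ordered} if it is a countable union of well-ordered suborders. A non-$\sigma$-scattered order is \emph{minimal} if it embeds into each of its non-$\sigma$-scattered suborders. A \emph{real type} is an uncountable order that embeds into $\mathbb R$. An \emph{Aronszajn type} is an uncountable order containing no real type and no copy of $\omega_1$ or its reverse.

Laver \cite{Laver} proved that the $\sigma$-scattered orders are well-quasi-ordered by embeddability. Minimal non-$\sigma$-scattered orders arise when one asks whether his theorem is sharp. We give a new proof of the following result.

\begin{thm}[Lamei Ramandi \cite{LR1}]\label{old}
It is consistent with $\ZFC+\GCH$ that there is a minimal non-$\sigma$-scattered linear order which contains no real or Aronszajn type.
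\end{thm}

By a theorem of Ishiu and Moore \cite{IM}, there is no such order under $\mathrm{PFA}^+$.

\subsection*{Previous proofs}
We know of three routes to such an order.

The original proof \cite{LR1} forces a homogeneous Kurepa tree. It then performs a countable support iteration of length $\omega_2$, which involves improper forcings. It needs preservation and chain condition theorems for this iteration, as well as the characterization of $\sigma$-scattered orders from \cite{IM}.

In \cite{LR2}, Lamei Ramandi used another iteration of length $\omega_2$ to obtain an example of size $\aleph_1$ in which every uncountable suborder contains $\omega_1$. This gave a consistent positive answer to Galvin's question \cite[Problem~4]{Baum} whether a non-$\sigma$-well-ordered order with that property can be minimal.

Cummings, Eisworth and Moore \cite{CEM} showed that under $V=L$ there are minimal non-$\sigma$-scattered orders of every infinite successor cardinality. Shalev \cite{Shalev} extended this to all regular uncountable cardinals that are not weakly compact. Their examples of size $\aleph_1$ are Aronszajn types. Their larger examples witness Theorem~\ref{old}, since all suborders of size $\aleph_1$ are then $\sigma$-scattered. These larger examples use coherent higher Aronszajn trees, obtained by forcing or from a combination of square and diamond, and the Galvin--Laver embedding theorem for $\sigma$-scattered orders.

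\subsection*{What is new}
The principle $\diamondsuit^*$ states that there are countable families $\mathcal D_\delta\subseteq\mathcal P(\delta)$, for $\delta<\omega_1$, such that for every $Z\subseteq\omega_1$ we have $Z\cap\delta\in\mathcal D_\delta$ for club many $\delta$. It is a weakening of $\diamondsuit^+$.

\begin{thm}\label{main}
Assume $\diamondsuit^*$. There is a linear order $T$ of size $\aleph_1$ such that:
\begin{enumerate}
\item every suborder of $T$ is $\sigma$-well-ordered or contains a copy of $T$;
\item $T$ is not $\sigma$-scattered;
\item every uncountable suborder of $T$ contains a copy of $\omega_1$.
\end{enumerate}
\end{thm}

By (1) and (2), $T$ is a minimal non-$\sigma$-scattered order. By (3), it contains no real or Aronszajn type. The constructible universe satisfies $\ZFC+\GCH+\diamondsuit^*$, by theorems of G\"odel and Jensen (see \cite[Chapter~VI]{Kunen}). So Theorem~\ref{main} implies Theorem~\ref{old}, and also the main theorem of \cite{LR2}. To our knowledge, examples of size $\aleph_1$ were previously obtained only by iterated forcing, and were not known to exist under $V=L$.

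The proof of Theorem~\ref{main} consists of one recursion of length $\omega_1$ and three short lemmas. It uses only ordinal arithmetic and the basic properties of clubs in $\omega_1$.

Several ideas come from earlier work. The plan of making small suborders $\sigma$-well-ordered and embedding the order into all the others is that of \cite{LR2}, as is diagonalizing against countably many small sets at a limit level. Shifting the values of a sequence, and embedding into a set by way of its downward closure, are adapted from the ``frozen cone'' argument of \cite[Section~3]{CEM}. Lemma~\ref{wo} is a concrete instance of the criteria in \cite{IM} and \cite[Section~2]{LR2}; we prove it directly. The main new point is to use a tree that is closed under \emph{concatenation}, over an alphabet with an absorbing largest letter. All the required embeddings then come from a single formula, so none has to be forced or built by recursion.

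\section{Words}

Let $A=\omega\cup\{\infty\}$, where $0<1<\dots<\infty$ and $a+\infty=\infty+a=\infty$. A \emph{word} is a function $t$ from a countable ordinal $|t|$ into $A$. We write $st$ for the concatenation of $s$ and $t$, and we put $t\rest\alpha=t$ if $\alpha\ge|t|$. For $n\in A$, the \emph{shift} $t+n$ is obtained by adding $n$ to every letter of $t$. Thus
\[
(st)+n=(s+n)(t+n),\qquad (t+m)+n=t+(m+n),
\]
and $t+\infty$ is constantly $\infty$.

Write $t\prec u$ if there is $\xi<\min(|t|,|u|)$ with $t\rest\xi=u\rest\xi$ and $t(\xi)<u(\xi)$. Sets of words are always ordered lexicographically: $t<u$ if $t\prec u$ or $t$ is a proper initial segment of $u$.

A \emph{tree} is a set of words closed under initial segments. For a set $X$ of words, ${\downarrow}X$ is the tree of all initial segments of members of $X$, and $X_{<\alpha}=\{t\in X:|t|<\alpha\}$.

Our notion of smallness is the following. For sets of words $S$ and $M$, say that $S$ is \emph{thin in $M$} if
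\[
\text{for all $s\in M$ and $n<\omega$ there is $t\in M$ with } s(t+n)\notin S.
\]
Note that only finite shifts occur in this definition.

Assume $\diamondsuit^*$ from now on. Every subset of $\omega$ belongs to some $\mathcal D_\delta$, so $\CH$ holds and we can list all words as $\langle w_\xi:\xi<\omega_1\rangle$. Let $\mathcal A_\delta$ be the countable family consisting of $\emptyset$ and the sets $\{w_\xi:\xi\in z\}$ for $z\in\mathcal D_\delta$. Then:
\begin{itemize}
\item[$(*)$] If $S$ is a set of words and $S_{<\alpha}$ is countable for all $\alpha<\omega_1$, then $S_{<\delta}\in\mathcal A_\delta$ for club many $\delta$.
\end{itemize}
Indeed, the sets $S_{<\delta}$ and the sets $S\cap\{w_\xi:\xi<\delta\}$ form two continuous increasing sequences of countable sets with union $S$, so they agree on a club. Now apply $\diamondsuit^*$ to $\{\xi:w_\xi\in S\}$.

\section{The construction}

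Let $I=\{\omega^\beta:1\le\beta<\omega_1\}$, the club of infinite countable ordinals that are closed under addition. By recursion on $\delta\in I$ we choose a word $g_\delta$ of length $\delta$. Given the earlier choices, let $M_\delta$ be the set of all finite concatenations, including the empty one, of
\[
\text{one-letter words}\quad\text{and}\quad\text{words }g_\gamma+n\quad(\gamma\in I\cap\delta,\ n\in A).
\]
We require:
\begin{itemize}
\item[(a)] Every proper initial segment of $g_\delta$ is in $M_\delta$.
\item[(b)] If $S\in\mathcal A_\delta$ is thin in $M_\delta$, $s\in M_\delta$ and $n<\omega$, then $s(g_\delta+n)$ has an initial segment of length less than $\delta$ that is not in $S$.
\end{itemize}

To see that this is possible, note first that $M_\delta$ is countable and is closed under concatenation and shifts. By (a) at earlier stages, it contains the initial segments of each of its generators, so it is a tree. By Cantor normal form, the lengths of its members are exactly the ordinals below $\delta$.

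List the triples $(S,s,n)$ occurring in (b) as $(S_k,s_k,n_k)$, $k<\omega$, and list the ordinals below $\delta$ as $\alpha_k$, $k<\omega$. Let $u_0$ be the empty word. Given $u_k\in M_\delta$, apply the thinness of $S_k$ to the word $s_k(u_k+n_k)$ and the number $n_k$. This gives $t_k\in M_\delta$ such that
\[
s_k\bigl((u_kt_k)+n_k\bigr)=s_k(u_k+n_k)(t_k+n_k)\notin S_k.
\]
Put $u_{k+1}=u_kt_kv_k$, where $v_k\in M_\delta$ has length $\alpha_k$. Then $g_\delta=\bigcup_k u_k$ has length $\delta$ and satisfies (a) and (b). This completes the recursion.

Our linear order is
\[
T=\bigcup_{\delta\in I}M_\delta .
\]
It is a tree, it is closed under concatenation and shifts, and it has words of every countable length. For $\delta\in I$ we have $T_{<\delta}=M_\delta$, because a concatenation is at least as long as each of its factors. In particular, $T_{<\alpha}$ is countable for all $\alpha<\omega_1$, and $T$ has size $\aleph_1$.

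\section{The proof}

\begin{lem}\label{embed}
If $X\subseteq T$ and ${\downarrow}X$ is not thin in $T$, then $T$ embeds into $X$.
\end{lem}

\begin{proof}
Fix $s\in T$ and $n<\omega$ such that $s(t+n)\in{\downarrow}X$ for all $t\in T$. For $t\in T$, let $t'\in T$ be the word $t+1$ followed by the letter $0$, and choose $f(t)\in X$ extending $s(t'+n)$.

Suppose that $t<u$. Then $t'\prec u'$. This is clear if $t\prec u$, and if $t$ is a proper initial segment of $u$, it holds because $t'(|t|)=0<u'(|t|)$. Since $n$ is finite, it follows that $s(t'+n)\prec s(u'+n)$. The relation $\prec$ passes to extensions, so $f(t)<f(u)$.
\end{proof}

A word of limit length is \emph{eventually $\infty$} if the positions of its finite letters are bounded below its length.

\begin{lem}\label{club}
Let $S\subseteq T$ be a tree that is thin in $T$. Then for club many $\delta\in I$, we have $g_\delta\notin S$ and every word in $S$ of length $\delta$ is eventually $\infty$.
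\end{lem}

\begin{proof}
For $s\in T$ and $n<\omega$, choose $h(s,n)\in T$ with $s(h(s,n)+n)\notin S$. Since each $T_{<\alpha}$ is countable, and by $(*)$, there are club many $\delta\in I$ such that $h$ maps $T_{<\delta}\times\omega$ into $T_{<\delta}$ and $S_{<\delta}\in\mathcal A_\delta$. Fix such a $\delta$. Then $S_{<\delta}$ is thin in $T_{<\delta}=M_\delta$. As $S$ is a tree, (b) gives
\[
s(g_\delta+n)\notin S\qquad\text{for all $s\in M_\delta$ and $n<\omega$.}
\]
In particular $g_\delta\notin S$.

Now let $t\in S$ have length $\delta$. Write $t$ as a finite concatenation of generators, and let $w$ be the last one, so that $t=sw$ with $s\in T_{<\delta}=M_\delta$. Since $\delta$ is closed under addition, $|w|=\delta$. Hence $w=g_\delta+n$ for some $n\in A$. By the display, $n=\infty$, so $t$ is eventually $\infty$.
\end{proof}

\begin{lem}\label{wo}
Every tree $S\subseteq T$ that is thin in $T$ is $\sigma$-well-ordered.
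\end{lem}

\begin{proof}
Let $C\subseteq I$ be a club given by Lemma~\ref{club}, and let $\langle c_i:i<\omega_1\rangle$ enumerate $\{0\}\cup C$ in increasing order. The blocks $B_i=[c_i,c_{i+1})$ partition $\omega_1$. Say that a word \emph{fills} $B_i$ if it is defined and equal to $\infty$ at every point of $B_i$. For $t\in S$, let
\[
F(t)=\{i: c_i\le|t|\text{ and $t$ does not fill }B_i\}.
\]
The largest element of $F(t)$ is the index $i$ with $|t|\in B_i$.

The set $F(t)$ is finite. Otherwise, let $\lambda$ be the supremum of its first $\omega$ elements. Then $c_\lambda\le|t|$, and $t$ has a finite letter in each of the corresponding $\omega$ blocks. So $t\rest c_\lambda\in S$ is not eventually $\infty$, contrary to $c_\lambda\in C$.

For each $i$, fix an injection $e_i$ from $\{t\in S:|t|\le c_{i+1}\}$ into $\omega$. If $F(t)=\{i_0<\dots<i_k\}$, define the \emph{pattern} of $t$ to be $(i_0,\dots,i_k)$, and the \emph{colour} of $t$ to be
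\[
\bigl\langle e_{i_j}(t\rest c_{i_j+1}):j\le k\bigr\rangle\in\omega^{k+1}.
\]
There are countably many colours, and the $(k+1)$-tuples of ordinals are well-ordered lexicographically. So it suffices to show that, on each colour class, the pattern determines the word and a smaller pattern gives a smaller word.

Let $t$ and $u$ have the same colour, with patterns $(i_0,\dots,i_k)$ and $(l_0,\dots,l_k)$. If the patterns are equal, then $|t|,|u|<c_{i_k+1}$, and the last entry of the colour shows that $t=u$.

Suppose instead that the patterns first differ at $j$, with $i_j<l_j$. Let $\beta=c_{i_{j-1}+1}$ if $j>0$, and $\beta=0$ if $j=0$. Equality of colours gives $t\rest\beta=u\rest\beta$. Both words fill every block contained in $[\beta,c_{i_j})$, so they agree below $c_{i_j}$. Finally, $u$ fills $B_{i_j}$ and $t$ does not. If $t$ has a finite letter in this block, the first such letter witnesses $t\prec u$. Otherwise $|t|\in B_{i_j}$, and $t$ is a proper initial segment of $u$. In both cases $t<u$.
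\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $X\subseteq T$. If ${\downarrow}X$ is thin in $T$, then its subset $X$ is $\sigma$-well-ordered by Lemma~\ref{wo}. Otherwise $T$ embeds into $X$ by Lemma~\ref{embed}.

(2) The order $T$ contains a copy of $\mathbb Q$: the finite words consisting of a string of $0$'s and $2$'s followed by a single $1$ are ordered like the dyadic rationals in $(0,1)$. Let $X_k\subseteq T$ be scattered, for $k<\omega$. Then $T$ embeds into no $X_k$, so each ${\downarrow}X_k$ is thin in $T$ by Lemma~\ref{embed}. Take $\delta$ in the intersection of the countably many clubs that Lemma~\ref{club} gives for these trees. Then $g_\delta\in T\setminus\bigcup_kX_k$.

(3) The constantly $\infty$ words, one of each countable length, form a copy of $\omega_1$ in $T$. So by (1), an uncountable suborder either has an uncountable well-ordered subset or contains a copy of $T$, and in both cases it contains a copy of $\omega_1$.
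\end{proof}

\end{document}
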